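\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\begin{center}
{\Large\bf Marginal Confinement on Non-Abelian Strings\\[1mm] with a Bulk Axion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study two questions about monopoles on a non-Abelian string coupled to a four-dimensional axion: (i) how much of the confining force the axion can screen; (ii) whether the answer depends on the large-$N$ solution of the world-sheet $CP(N-1)$ model. Earlier energy estimates indicated that linear confinement is unaffected. We prove, in the lattice-regularized effective theory and for every $N$ and every sigma-model coupling, that as the axion mass $m$ goes to zero the force between monopoles behaves as $4\pi^3f^2/\ln(1/m)$, where $f$ is the axion constant. A massless axion destroys the area law: probe charges $|q|\le1/2$ have the asymptotic potential $4\pi^3f^2q^2L/\ln L$. The coefficient is exact and independent of all world-sheet parameters. Nevertheless, the monopoles are not liberated at any temperature. For large $f$ we also express the $\theta$ dependence of the string through that of the axionless model, with an explicit error bound.
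\end{abstract}

\section{Introduction}

In this paper we study two questions about monopoles attached to a non-Abelian string: (i) how much of the force between them can be screened by an axion living in the four-dimensional bulk; (ii) what remains of the answer when $N$ is not large. We find that a light axion screens the force down to a universal value, which vanishes as the inverse logarithm of the axion mass. This happens for every $N$. A massless axion destroys linear confinement, but stops just short of liberating the monopoles.

Let us recall the setting. The orientational moduli of a non-Abelian string \cite{HT} are described by the $CP(N-1)$ model. Confined monopoles appear on the world sheet as its kinks, the quanta of the field $n$ \cite{mon,GSY05}. Without supersymmetry a kink and an antikink enclose an interval of excited string and attract with a constant force. At large $N$ this force is $\sigma_0=6\pi\Lambda^2/N$, where $\Lambda$ is the kink mass \cite{W79}. The world-sheet theory inherits the bulk $\theta$ term \cite{GSY05}, and therefore couples to a bulk axion.

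Gorsky, Shifman and Yung \cite{GSY} asked whether an axion removes this force. They showed at large $N$ that a two-dimensional axion does so, a result developed further in \cite{AS}. For a four-dimensional axion they estimated the energy of a screening cloud of length $L$ as $f^2L$. Comparing it with $\sigma_0L$, they concluded that confinement is unaffected for $f\gg\Lambda$. The same conclusion is drawn in \cite{later}. To our knowledge the potential itself has not been calculated, and nothing has been established at finite $N$.

The estimate of \cite{GSY} omits a logarithm. The string is thin, and a field in the two transverse dimensions can reach a given value on a thin core at very little cost. Denote the inverse thickness of the string by $M$ and put $R=\min(L,1/m)$. Below we prove that for $MR\to\infty$ the potential between probe charges $\pm q$, $|q|\le 1/2$, and the force between dynamical monopoles behave as
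\beq
V_q(L)\simeq\frac{4\pi^3f^2q^2\,L}{\ln MR}\,,\qquad
\sigma\simeq\frac{4\pi^3f^2}{\ln (M/m)}\,.
\label{intro}
\eeq
Neither $N$ nor $\Lambda$ enters. The upper bound on the potential comes from an axion cloud. The harder part is the matching lower bound, which shows that no fluctuation of the strongly coupled world-sheet theory screens better than the cloud does.

Several ingredients are known. Couplings on codimension-two defects run logarithmically already at the classical level \cite{GW,RZ}. Logarithmic corrections to Wilson loops were found in a solvable Gaussian model of a surface coupled to a bulk photon \cite{FHS}. We use the lattice formulation of Sulejmanpasic and Gattringer \cite{SG} and standard correlation inequalities \cite{Gin,FP,FILS}. What is new is the law (\ref{intro}), with its exact coefficient in the interacting theory, and the all-$N$ crossover formula (\ref{cross}).

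The plan is as follows. Section~\ref{largeN} explains the effect in the large-$N$ approximation. In Sect.~\ref{finiteN} we define the model (Sect.~\ref{model}), prove the two bounds (Sects.~\ref{cloud} and \ref{inst}), and then treat dynamical monopoles and a periodic axion potential. Section~\ref{theta} describes the crossover from the unscreened to the screened regime.

\section{Axion induced screening at large $N$}
\label{largeN}

This section serves for orientation, and the proofs below do not rely on it. We normalize the axion Lagrangian as $\frac12f^2[(\partial a)^2+m^2a^2]$, so that $f^2=2f_a^2$ in the notation of \cite{GSY}.

At large $N$ and low momenta the Euclidean world-sheet Lagrangian is \cite{W79}
\beq
{\cal L}=\frac{Q^2}{2\chi}-iaQ\,,\qquad Q=\frac{F_{03}}{2\pi}\,,\qquad
\chi=\frac{3\Lambda^2}{\pi N}\,.
\eeq
The axion propagator between points on the world sheet is
\beq
G(p)=\frac1{f^2}\int^M\!\frac{d^2p_\perp}{(2\pi)^2}\,\frac{1}{p^2+p_\perp^2+m^2}
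\simeq\frac1{4\pi f^2}\ln\frac{M^2}{p^2+m^2}\,.
\eeq
Integrating out the axion replaces $1/\chi$ by $1/\chi+G(p)$. Neglecting pair creation, we obtain the monopole-antimonopole potential
\beq
V(L)=4\pi\int_{-\infty}^{\infty}\! dp\;\frac{\sin^2(pL/2)}{p^2\,[1/\chi+G(p)]}
\simeq L\left[\frac1{\sigma_0}+\frac{\ln MR}{4\pi^3f^2}\right]^{-1},
\label{series}
\eeq
where $\sigma_0=2\pi^2\chi$.

The meaning of this result is simple. At distance $\rho$ from the string the cloud has the profile $a_0\ln(R/\rho)/\ln MR$. Its energy per unit length is $\pi f^2a_0^2/\ln MR$, while the excited string costs $\chi(2\pi-a_0)^2/2$. Minimizing the sum over $a_0$ gives (\ref{series}). For $\chi\ln MR\ll f^2$ the cloud is faint and the conclusion of \cite{GSY} holds. In the opposite limit $a_0\to2\pi$, and almost all the energy resides in the bulk. This suggests that the limit is independent of the world-sheet dynamics, which we now prove.

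\section{Four-dimensional axion and monopoles\\ at finite $N$}
\label{finiteN}

\subsection{The world-sheet model with a bulk axion}
\label{model}

We consider a straight string and keep only its orientational moduli and the axion. The theory has a physical cut-off $M$, which we implement by a lattice. From now on $M=1$.

The world sheet is a periodic square lattice of area $\Omega=L_0^2$. Its sites $y$ carry unit vectors $n_y\in\mathbb C^N$, its links carry angles $A_{yy'}$, and its plaquettes $x$ carry integers $\nu_x$. The topological charge density is $Q_x=(dA)_x/2\pi+\nu_x$ \cite{SG}. The axion is a real field on the four-dimensional lattice formed by the plaquettes and two infinite transverse directions. The action is
\begin{align}
S={}&-\beta\sum_{\langle yy'\rangle}{\rm Re}\left(n_y^\dagger e^{iA_{yy'}}n_{y'}\right)
+\sum_x\left[\frac{Q_x^2}{2\chi_0}-i(a_x+\varphi_x)Q_x\right]\nonumber\\
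&+\frac{f^2}{2}\sum_{\rm bulk}\left[(\nabla a)^2+m^2a^2\right],
\label{action}
\end{align}
with $\beta\ge0$ and $0<\chi_0<\infty$. The bulk vacuum angle has been absorbed in $a$, and $\varphi$ is an external source.

Let $Z(\varphi)$ be the partition function, $Z_0(\varphi)$ the one without the axion, and $W(\varphi)=Z(\varphi)/Z(0)$. Two sources are of interest. If $\varphi=2\pi q\,1_B$, where $B$ is a rectangle of width $L$ and duration $T$, then $W\equiv W_q$ is the Wilson loop of charge $q$. We take $0\le q\le1/2$, since an integer charge is screened by pair creation. If $\varphi=\theta$ is constant, then
\beq
E(\theta)=-\Omega^{-1}\ln W(\theta)
\eeq
is the vacuum energy density of the string. It is even and $2\pi$ periodic.

We can now state the main result. Put $R=\min(L,1/m)$ and $\varepsilon_R=\ln\ln R/(\ln R)^2$. {\em For $T\ge L$ and $R\to\infty$,}
\beq
-\frac{\ln W_q}{LT}=\frac{4\pi^3f^2q^2}{\ln R}+O(\varepsilon_R)\,,
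\label{main}
\eeq
{\em and for $|\theta|\le\pi$ and $m\to0$,}
\beq
E(\theta)=\frac{\pi f^2\theta^2}{\ln(1/m)}+O(\varepsilon_{1/m})\,.
\label{mainE}
\eeq
{\em The errors are uniform in $N$, $\beta$, $T$, $q$ and $\theta$. Their constants depend only on $f$ and $\chi_0$.} Here $L_0\to\infty$ first, through powers of two, and the statements hold for every limit point. The massless case is the subsequent limit $m\to0$. Taking $T\to\infty$ in (\ref{main}) gives the first formula in (\ref{intro}).

Let us collect what we need about the axion. On the world sheet it is a Gaussian field with covariance
\beq
G_{xx'}=\frac1{f^2}\int_0^\infty\! dt\,e^{-m^2t}\,h_t^2\;h_t(x_0-x_0')\,h_t(x_3-x_3')\,.
\label{heat}
\eeq
Here $h_t(j)=e^{-2t}I_j(2t)$ is the one-dimensional lattice heat kernel, $h_t\equiv h_t(0)$, and the last two factors are periodized at finite $L_0$. The function $h_t(j)$ is positive, sums to one, and decreases with $|j|$. Comparing each term with the $b$ terms ending at it, we find for any integer $b\ge1$
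\beq
\sum_{j\in\mathbb Z}h_t(bj)\le h_t+\frac1b\,.
\label{row}
\eeq
Moreover, $h_t$ decreases with $t$, and $h_t=(4\pi t)^{-1/2}[1+O(1/t)]$. Hence, with $\hat p^2=\sum_\mu4\sin^2(p_\mu/2)$,
\beq
G(p)=\frac1{4\pi f^2}\left[\ln\frac1{\hat p^2+m^2}+O(1)\right]
\label{Gp}
\eeq
for $\hat p^2+m^2\le1$. Integrating out the axion gives the positive weight $e^{-(Q,KQ)/2}$, where $(u,w)=\sum_xu_xw_x$ and
\beq
K=\chi_0^{-1}+G\,.
\eeq
By charge conjugation, $W(\varphi)=\langle\cos(\varphi,Q)\rangle\le1$.

\subsection{Axion clouds: upper bound on the potential}
\label{cloud}

Poisson summation over $\nu_x$ trades it for another integer $k_x$ \cite{SG}:
\beq
Z_0(\varphi)\propto\sum_k\mu(k)\,\exp\left[-\frac{\chi_0}{2}\sum_x(\varphi_x+2\pi k_x)^2\right],
\label{flux0}
\eeq
\beq
\mu(k)=\int DA\,Dn\;\exp\left[\beta\sum{\rm Re}\,(n^\dagger e^{iA}n')-i(k,dA)\right].
\eeq
Expand the $\beta$ term in monomials of the components of $n$. All coefficients are positive, each phase integral gives zero or one, and the remaining integrals are positive. Thus $\mu(k)\ge0$. Charge conjugation gives $\mu(-k)=\mu(k)$. The integral over $A$ forces the jump of $k$ across a link to equal the net number of $n$ quanta passing along it. In other words, the level lines of $k$ are the monopole world lines.

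Now replace $\varphi$ by $\varphi+a$ and average over the axion. This Gaussian convolution turns $\chi_0$ in (\ref{flux0}) into $K^{-1}$, so that
\beq
W(\varphi)=e^{-(\varphi,K^{-1}\varphi)/2}\,\left\langle e^{-2\pi(\varphi,K^{-1}k)}\right\rangle .
\label{ident}
\eeq
The average is taken in a positive even measure. Jensen's inequality gives
\beq
-\ln W(\varphi)\le\tfrac12(\varphi,K^{-1}\varphi)\,.
\label{upper}
\eeq
The right-hand side is the action of the optimal cloud: it is the minimum over $a$ of the bulk action plus $\frac12\chi_0\sum_x(\varphi_x+a_x)^2$.

For constant $\varphi$ we obtain $E(\theta)\le\theta^2/2K(0)$, which is one half of (\ref{mainE}). For the rectangle, $(1_B,K^{-1}1_B)/LT$ is the average of $1/K(p)$ with the normalized weight
\beq
\frac{\sin^2(Lp_3/2)}{2\pi L\sin^2(p_3/2)}\;\frac{\sin^2(Tp_0/2)}{2\pi T\sin^2(p_0/2)}\,.
\eeq
Choose $P=(\ln R)^2/R$. Since $|\sin(p/2)|\ge|p|/\pi$, the region where $|p_0|$ or $|p_3|$ exceeds $P$ has weight at most $2\pi/LP\le2\pi/(\ln R)^2$. There we use $1/K\le\chi_0$. Elsewhere $\hat p^2+m^2\le3P^2$, and (\ref{Gp}) gives
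\beq
K(p)\ge\frac{\ln R-2\ln\ln R-O(1)}{2\pi f^2}\,.
\eeq
Substituting in (\ref{upper}), we obtain (\ref{main}) as an upper bound.

Note that (\ref{upper}) also applies to a massless {\em two-dimensional} axion. In that case $K^{-1}\le-f^2\Delta$, with dimensionless $f$, and
\beq
-\ln W_q\le4\pi^2q^2f^2\,(L+T)\,.
\eeq
The deconfinement found in \cite{GSY} therefore holds for all $N$, $\beta$ and $f$. It is the bosonized form of the screening of arbitrary charges in the massless Schwinger model \cite{CJS}.

\subsection{Instantons vs.\ axion clouds: lower bound}
\label{inst}

One might expect the $n$ quanta to help the axion and lower the potential further. Below we show that they cannot change its leading term. We first bound $W$ by the corresponding quantity in an instanton gas, then dilute the gas, and finally evaluate the result.

We need the inequality of Ginibre in its Gaussian version \cite{Gin,FP}; see also \cite{RSD}. Consider real variables $Q$ and finitely many angles, with the weight
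\beq
\exp\Big[-\tfrac12(Q,KQ)+\sum_jJ_j\cos\psi_j\Big],\qquad J_j\ge0\,.
\label{class}
\eeq
Each $\psi_j$ is a real linear form in $Q$ plus an integer combination of the angles. {\em Then $\langle\cos(\varphi,Q)\rangle$ does not decrease when any $J_j$ is increased, or when a positive semidefinite matrix is added to $K$.}

For completeness we recall the proof. Take two copies of the system, and write their variables as the sum and the difference of new variables labeled $\pm$. For $J=0$ the $+$ and $-$ variables are independent and identically distributed. The sum of the two copies of $\cos\psi$ is $2\cos\psi_+\cos\psi_-$, and their difference is $-2\sin\psi_+\sin\psi_-$. After expansion in the $J_j$, the covariance of any two cosines becomes a sum of squares with positive coefficients. This proves the first statement. The second follows from $(u,Q)^2/2=\lim_{\epsilon\to0}[1-\cos\epsilon(u,Q)]/\epsilon^2$.

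To apply this to (\ref{action}), write $n_y^\alpha=r_y^\alpha e^{i\omega_y^\alpha}$ and hold all moduli $r_y^\alpha$ fixed. The hopping term becomes a sum of cosines with coefficients $\beta r_y^\alpha r_{y'}^\alpha\ge0$. Treat $Q_x$ as an independent real variable, and recover the sum over $\nu_x$ by adding $\lambda\cos[2\pi Q_x-(dA)_x]$ with $\lambda\to\infty$. At finite $\lambda$ the weight has the form (\ref{class}).

Now add $\lambda'\cos2\pi Q_x$ on every plaquette and send $\lambda'\to\infty$. This can only increase $\langle\cos(\varphi,Q)\rangle$. It makes $Q$ integer, so that $Q$ decouples from $A$ and $n$. The resulting bound is independent of $\lambda$ and of the moduli, and hence holds for $W$ itself. It no longer contains $N$ or $\beta$.

Next we dilute the gas. Choose
\beq
\tau=(\ln R)^2\,,\qquad \ln\ln R\le b^2<4\ln\ln R\,,
\eeq
with $b$ a power of two. Let $D$ be the set of plaquettes of $B$ whose coordinates are both multiples of $b$. Adding an infinite diagonal term to $K$ outside $D$ sets $Q_x=0$ there. With $\theta=2\pi q$ we obtain
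\beq
W_q\le\frac{\sum_{Q\in\mathbb Z^D}e^{-(Q,K_DQ)/2}\cos\big(\theta\sum_xQ_x\big)}{\sum_{Q\in\mathbb Z^D}e^{-(Q,K_DQ)/2}}\,,
\label{gas}
\eeq
where $K_D$ is the restriction of $K$ to $D$. The right-hand side is still monotonic in the kernel.

Split the integral (\ref{heat}) at $t=\tau$, and write the restriction of $G$ to $D$ as $G_<+H$. Both matrices are positive semidefinite and have positive entries, so their norms are bounded by their largest row sums. By (\ref{row}),
\beq
\|G_<\|\le\frac1{f^2}\int_0^\tau\! dt\,h_t^2\left(h_t+\frac1b\right)^2
=O(1)+O\!\left(\frac{\ln\tau}{b^2}\right)=O(1)\,.
\eeq
Hence $K_D\le s+H$, with a constant $s$ depending only on $f$ and $\chi_0$. The diagonal elements of $H$ are at most
\beq
v_H=\frac1{f^2}\int_\tau^\infty\! dt\,h_t^4=O\!\left(\frac1{\ln^2R}\right).
\eeq
To bound the norm of $H$, note that $D$ has at most $2L/b$ points across the width of the rectangle. Therefore
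\begin{align}
\|H\|&\le\frac1{f^2}\left(h_\tau+\frac1b\right)^2\int_\tau^\infty\! dt\,e^{-m^2t}\,h_t^2\,\min(1,2Lh_t)\nonumber\\
&\le\gamma\equiv\frac{\ln R+O(b)}{2\pi f^2b^2}\,.
\label{gamma}
\end{align}
Indeed, $h_\tau=O(1/\ln R)$, and the range $t<R^2$ contributes at most $(\ln R)/2\pi+O(1)$ to the integral. The range $t>R^2$ contributes $O(1)$. It is cut off by $e^{-m^2t}$ if $R=1/m$, and by $2Lh_t$ if $R=L$.

Replace $K_D$ by $s+H$ in (\ref{gas}), and represent $H$ as the covariance of a centered Gaussian field $\zeta$. The sums over $Q_x$ factorize, giving
\beq
W_q\le\frac{\big\langle e^{-\sum_xU(\theta+\zeta_x)}\big\rangle_H}{\big\langle e^{-\sum_xU(\zeta_x)}\big\rangle_H}\,,\qquad
e^{-U(\theta)}=\frac{\sum_\nu e^{-s\nu^2/2}\cos\nu\theta}{\sum_\nu e^{-s\nu^2/2}}\,.
\label{ratio}
\eeq
Let $\|\theta\|$ denote the distance from $\theta$ to $2\pi\mathbb Z$. Then, with some $c=c(s)>0$,
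\beq
c\,\|\theta\|^2\le U(\theta)\le\frac{\theta^2}{2s}\,.
\label{U}
\eeq
The upper bound follows from Poisson summation and Jensen's inequality, as in (\ref{upper}). The lower bound follows from $U\ge1-e^{-U}$ on keeping only the terms $\nu=\pm1$. By Jensen's inequality, the denominator in (\ref{ratio}) is at least $\exp(-|D|v_H/2s)$.

To estimate the numerator, define for any function $U$
\beq
U^{[\gamma]}(\theta)=\min_a\left\{U(\theta+a)+\frac{a^2}{2\gamma}\right\}.
\label{env}
\eeq
For any $\delta>0$ we have $U(\theta+\zeta_x)\ge U^{[\gamma+\delta]}(\theta)-\zeta_x^2/2(\gamma+\delta)$. The remaining integral is Gaussian. Using $\|H\|\le\gamma$ and $-\ln(1-u)\le u/(1-u)$, we find
\begin{align}
\big\langle e^{-\sum_xU(\theta+\zeta_x)}\big\rangle_H
&\le e^{-|D|\,U^{[\gamma+\delta]}(\theta)}\,\det\Big(1-\frac H{\gamma+\delta}\Big)^{-1/2}\nonumber\\
&\le\exp\left\{-|D|\Big[U^{[\gamma+\delta]}(\theta)-\frac{v_H}{2\delta}\Big]\right\}.
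\label{gauss}
\end{align}
Take $\delta=1$. For $|\theta|\le\pi$, Eq.~(\ref{U}) gives $U^{[\gamma+1]}(\theta)\ge\theta^2/(2\gamma+2+1/c)$. Thus
\beq
-\frac{\ln W_q}{|D|}\ge\frac{\theta^2}{2\gamma+2+1/c}-\frac{v_H}2\left(1+\frac1s\right).
\eeq
Finally, $|D|=(LT/b^2)[1+O(b/L)]$. The factor $b^2$ cancels against the one in (\ref{gamma}):
\beq
-\frac{\ln W_q}{LT}\ge\frac{\pi f^2\theta^2}{\ln R+O(b^2)}-O\!\left(\frac1{\ln^2R}\right).
\eeq
Since $b^2=O(\ln\ln R)$, this completes the proof of (\ref{main}).

For constant $\varphi=\theta$, take $B$ to be the whole torus and $R=1/m$. As $b$ divides $L_0$, the row sums of the periodized kernels are again given by (\ref{row}). The diagonal elements tend to their infinite-volume values. The same estimates then complete the proof of (\ref{mainE}).

\subsection{Dynamical monopoles}
\label{dyn}

So far we have used external charges. Let us now turn to the monopoles themselves, whose world lines are the level lines of $k$. We show that they attract with the force $\sigma$ of Eq.~(\ref{intro}), and that they are never liberated.

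At finite $N$ an excited string decays by pair creation, so its tension needs a definition. We use the free energy density at a prescribed mean value $\bar k$ of $k$,
\beq
{\cal F}(\bar k)=\sup_u\left[u\bar k-\Omega^{-1}\ln\big\langle e^{u\sum_xk_x}\big\rangle\right].
\eeq
If a fraction $\bar k$ of the string is in the adjacent quasivacuum, one expects ${\cal F}=\sigma\bar k$, where $\sigma$ is the force on a monopole.

Put $\kappa=K(0)$ and $u=-2\pi\theta/\kappa$. The identity (\ref{ident}) gives
\beq
{\cal F}(\bar k)=\sup_\theta\left[E(\theta)-\frac{\theta^2+4\pi\theta\bar k}{2\kappa}\right].
\eeq
By (\ref{Gp}), (\ref{mainE}) and periodicity, $E(\theta)=\min_j(\theta+2\pi j)^2/2\kappa+O(\varepsilon_{1/m})$ uniformly in $\theta$. Up to this error, the expression in brackets is
\beq
\frac{2\pi}{\kappa}\,\min_{j\in\mathbb Z}\left[\theta(j-\bar k)+\pi j^2\right].
\eeq
For $0\le\bar k\le1$, average the terms $j=0$ and $j=1$ with weights $1-\bar k$ and $\bar k$. This shows that the minimum is at most $\pi\bar k$, a value attained at $\theta=-\pi$. Hence
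\beq
{\cal F}(\bar k)=\frac{4\pi^3f^2}{\ln(1/m)}\,\bar k+O(\varepsilon_{1/m})\,,\qquad0\le\bar k\le1\,.
\eeq
The free energy is indeed linear in $\bar k$, and its slope is the $\sigma$ of Eq.~(\ref{intro}).

Although $\sigma$ vanishes at $m=0$, the monopoles do not become free. The net monopole charge between two points $x,x'$ of the string is $k_x-k_{x'}$. In a thermal gas of free monopoles its variance would grow linearly with the distance. The inequality $W\le1$ and Eq.~(\ref{ident}) hold on any torus. With $\varphi=-Kw$ they imply $\langle e^{2\pi(w,k)}\rangle\le e^{(w,Kw)/2}$. Expanding to second order, and using $G_{xx'}\ge0$, we obtain
\beq
\big\langle(k_x-k_{x'})^2\big\rangle\le\frac{\chi_0^{-1}+G_{xx}}{2\pi^2}\,.
\eeq
For an infinite string at temperature $1/L_t$, Eqs.~(\ref{heat}) and (\ref{row}) give
\beq
G_{xx}\le\frac1{f^2}\int_0^\infty\! dt\,h_t^3\left(h_t+\frac1{L_t}\right)<\infty\,.
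\eeq
The charge fluctuations are therefore bounded independently of the distance. This is true for all $N$, $\beta$, $f$ and $m$, and at every temperature.

\subsection{Periodic axion potential}

Bulk instantons generate the potential $m^2f^2(1-\cos a)$ rather than a mass term. We now show that with this potential
\beq
\frac{4\pi^3f^2q^2}{\ln L}-O(\varepsilon_L)\le-\frac{\ln W_q}{LT}\le\frac{4\pi^3f^2q^2}{\ln R}+O(\varepsilon_R)\,.
\label{per}
\eeq
In particular, (\ref{main}) is unchanged for $L\le1/m$, and the potential grows without bound in all cases. As a regulator we keep the cosine on finitely many sites and add an auxiliary mass. Both are removed at the end.

For the upper bound, use (\ref{flux0}) without integrating out the axion. The weight of $(k,a)$ is positive and even. Shift $a$ by a fixed field $\bar a$ and apply Jensen's inequality. Odd terms average to zero, and the potential contributes
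\beq
m^2f^2\sum\langle\cos a\rangle(1-\cos\bar a)\le\tfrac12m^2f^2\sum\bar a^2\,.
\eeq
Choosing $\bar a$ to be the optimal cloud reproduces (\ref{upper}).

For the lower bound, expand $e^{z\cos a}=\sum_jI_j(z)e^{ija}$ at each bulk site, with $z=m^2f^2$. By the theorem of Hartman and Watson \cite{HW}, $I_j(z)/I_0(z)$ is the average of $e^{-\eta j^2/2}$ over a probability distribution of $\eta>0$. (This representation was applied to lattice models in \cite{AHPS}.) Fix all $\eta$ and integrate out the axion. The bulk instanton charges $j$ are then further integer variables in a weight of the type (\ref{class}). Sending $\eta\to\infty$ sets them to zero and can only increase $W$. What remains is (\ref{gas}) with a massless axion, which proves (\ref{per}).

\section{Crossover and $\theta$ dependence}
\label{theta}

Equation (\ref{mainE}) describes the limit in which the world-sheet dynamics has dropped out. For large $f$ we can also treat the whole crossover, again at any $N$. Let
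\beq
E_0(\theta)=-\Omega^{-1}\ln\frac{Z_0(\theta)}{Z_0(0)}
\eeq
be the vacuum energy of the axionless model. Put $g=G(p=0)\simeq\ln(1/m)/2\pi f^2$ and $v=G_{xx}$. In infinite volume $v\le f^{-2}\int_0^\infty h_t^4\,dt$, independently of $m$. We will show that, {\em for all values of the parameters and all even $L_0$,}
\beq
\left|\,E(\theta)-\min_a\left\{E_0(\theta+a)+\frac{a^2}{2g}\right\}\right|\le\chi_0\left(\pi\sqrt v+\frac v2\right).
\label{cross}
\eeq
The error is $O(\chi_0/f)$ at large $f$, uniformly in $N$, $\beta$ and $m$. The mechanism is the same as in the mean-field limit of Lebowitz and Penrose \cite{LP}.

We need two properties of the axionless model. First, (\ref{flux0}) shows that $\ln Z_0(\varphi)+\chi_0(\varphi,\varphi)/2$ is convex in $\varphi$. In particular $E_0''\le\chi_0$. Averaging $E_0'(\theta)\le E_0'(\theta-u)+\chi_0u$ over $0<u<2\pi$, and using the evenness of $E_0$, gives $|E_0'|\le\pi\chi_0$.

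Second, the model is reflection positive. Cut the torus into two halves along lattice lines. Once the fields on these lines are fixed, the halves are independent. Reflection reverses the sign of $Q$, so it takes the weight of a half into its complex conjugate. The Schwarz inequality then bounds $Z_0(\varphi)^2$ by the product of the two partition functions with mirror-symmetric sources. Together with translation invariance, this is the hypothesis of the chessboard estimate \cite{FILS}, which states that $Z_0(\varphi)\le\prod_xZ_0(\theta=\varphi_x)^{1/\Omega}$. Equivalently,
\beq
\frac{Z_0(\varphi)}{Z_0(0)}\le\exp\Big[-\sum_xE_0(\varphi_x)\Big].
\label{chess}
\eeq

Now normalize the axion measure so that $Z(\theta)=\langle Z_0(\theta+a)\rangle_G$, and define $\widehat E(\theta)=-\Omega^{-1}\ln[Z(\theta)/Z_0(0)]$. Shift the world-sheet values of the axion by a constant $a_0$. Jensen's inequality and the convexity property give
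\beq
\widehat E(\theta)\le E_0(\theta+a_0)+\frac{a_0^2}{2g}+\frac{\chi_0v}2\,.
\eeq
In the notation (\ref{env}), this means $\widehat E\le E_0^{[g]}+\chi_0v/2$.

For the opposite direction, combine (\ref{chess}) with (\ref{gauss}), taking $H=G$ and $\gamma=\|G\|=g$. We find
\beq
\widehat E(\theta)\ge E_0^{[g+\delta]}(\theta)-\frac v{2\delta}\,.
\eeq
Let $a'$ be the minimizer in $E_0^{[g+\delta]}$, and use $a'g/(g+\delta)$ as a trial value in $E_0^{[g]}$. With $u=|a'|/(g+\delta)$ we obtain
\beq
E_0^{[g]}-E_0^{[g+\delta]}\le\delta\left(\pi\chi_0u-\frac{u^2}2\right)\le\frac{\pi^2\chi_0^2\,\delta}2\,.
\eeq
The choice $\delta=\sqrt v/\pi\chi_0$ gives $\widehat E\ge E_0^{[g]}-\pi\chi_0\sqrt v$. Since $E_0\ge0$ and $E_0(0)=0$, we also have $0\le\widehat E(0)\le\chi_0v/2$. Equation (\ref{cross}) now follows from $E=\widehat E(\theta)-\widehat E(0)$.

Thus the minimization performed in Sect.~\ref{largeN} becomes exact for every $N$ when $f\to\infty$ at fixed $g$. The minimum in (\ref{cross}) is the Hopf--Lax solution of
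\beq
\partial_gE+\tfrac12(\partial_\theta E)^2=0\,,\qquad E\big|_{g=0}=E_0\,,
\eeq
a classical flow of the kind discussed in \cite{GW}. For the large-$N$ form $E_0=\chi\|\theta\|^2/2$ it gives $E=\|\theta\|^2/2(1/\chi+g)$, in agreement with (\ref{series}).

\section{Conclusion}

We have determined how much confinement survives on a non-Abelian string coupled to a light bulk axion. For every $N$ and every sigma-model coupling, the force between monopoles vanishes as $4\pi^3f^2/\ln(M/m)$. For a massless axion the linear potential between probe charges is replaced by $L/\ln L$, with a universal coefficient. The statement of \cite{GSY} that monopoles are not liberated is now proved at all $N$ and all temperatures. Linear confinement, however, does not survive the massless limit.

The universal regime sets in only at exponentially large distances, $\ln MR\gtrsim f^2/\chi$. For $f\gg\Lambda$ and a moderate logarithm the screening is weak, in agreement with \cite{GSY}.

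The proofs apply to the effective theory (\ref{action}) at a fixed cut-off, which represents the thickness of the string. The lower bound uses instantons of the size of the core, so its error term is not uniform as $\chi_0\to0$. We have not included bending of the string or axion strings. For a periodic potential and $L\gg1/m$ we have only the bounds (\ref{per}); finding the exact tension there remains open.

\end{document}
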